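\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Local Fields of Phase Oscillator Network with Random and Frustrated
Interactions and the Limits of Their Correspondence to Classical XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kimoto and Uezu proposed, on numerical grounds, that a phase oscillator network with
the Sherrington-Kirkpatrick interaction of strength $J$ and Gaussian frequencies of
width $\sigma$ corresponds to the XY model at temperature $T=\sqrt{2/\pi}\,\sigma$.
Starting from the mean-field equations of the infinite network, we determine its
local field distribution exactly in the weak-coupling limit. It is a Gaussian
multiplied by an explicit kernel, which differs from the Bessel kernel of the XY
model at every temperature. The proposed relation governs the growth of the kernel
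at large fields. Near the origin the correct relation is
$T=(3\sqrt3/4\pi)^{1/2}\sigma$. Its extrapolation puts the volcano transition at
$J=1.286\sigma$, whereas earlier theories give $1.596\sigma$ and published simulations
give about $1.3\sigma$. The limit is proved for a growing time window without noise,
and for arbitrarily long times with a noise that vanishes together with $J$.
For strong coupling, we prove that no trajectory of the noiseless network reproduces
the transverse local fields of the XY model at the proposed temperature when
$0<\sigma<J/\sqrt2$. This range contains the whole proposed spin glass phase.
\end{abstract}
\maketitle

\section{Introduction}
The classical XY model and the phase oscillator network \cite{Winfree,Kuramoto} can be
given the same variables and the same interaction. Order is opposed by temperature in
the former and by the spread of natural frequencies in the latter. For a class of
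solvable interactions, Uezu {\it et al.} \cite{Uezu} found that the two models
correspond. For a Gaussian frequency density $g$ with standard deviation $\sigma$,
the relation is
\begin{equation}
T=\sqrt{2/\pi}\,\sigma=\frac{1}{\pi g(0)}. \label{KU}
\end{equation}

The random and frustrated interaction of the Sherrington-Kirkpatrick (SK) model
\cite{SK} lies outside this class. For the network with this interaction, Daido
\cite{Daido} discovered the volcano transition: as the coupling $J$ passes a value
$J_v$, the origin changes from a maximum to a minimum of the density of local fields
(LFs). Kimoto and Uezu \cite{KU} simulated both models and reported fair agreement of
the LF distributions and of a spin glass order parameter under eq.~(\ref{KU}).
Since the XY model has its transition at $T_c=J/2$, their correspondence predicts
$J_v=1.596\sigma$.

Later work has left this question open. Low-rank versions of the network are solvable
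\cite{OS,PG}, but simulations of the full model give $J_v\simeq1.3\sigma$
\cite{Daido,PG,PRE}. Pr\"user, Rosmej and Engel \cite{PRE} reduced the infinite
network to one self-consistent oscillator (see also Ref.~\cite{SR}) and split its LF
into a Gaussian part and a reaction part. They replaced the modulus of the reaction by
its upper bound, neglected the correlation of the two parts, and again obtained
$1.596\sigma$. The leading term of that correlation was calculated in Ref.~\cite{PE}.
Le\'on and Paz\'o \cite{LP} calculated the frequency shift and the dissipation at weak
coupling. As far as we know, the LF distribution itself has not been obtained in any
controlled limit, apart from the uncoupled Gaussian.

In this paper, we obtain it in the weak-coupling limit, for general frequency
densities and without expanding in the strength of the field. This shows in which
sense eq.~(\ref{KU}) is exact and what replaces it near the origin, where the volcano
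forms. We also derive an inequality which limits the correspondence at strong coupling.

Section II defines the models. Section III states the results and compares the two
models, and sect.~IV summarizes them together with their limitations. The longer
proofs are in Appendices A--D.

\section{Formulation}
The Hamiltonian of the XY model is
\begin{equation}
H=-\sum_{j<k}J_{jk}\cos(\phi_j-\phi_k),
\end{equation}
where $J_{jk}=J_{kj}$ are independent ${\cal N}(0,J^2/N)$ variables and $J_{jj}=0$.
We write $\beta=1/T$ and use $\langle\cdots\rangle$ for the Gibbs average. The LF and
its component transverse to the $j$th spin are
\begin{equation}
p_j=\sum_kJ_{jk}e^{i\phi_k},\qquad
f_j=\im(e^{-i\phi_j}p_j)=-\frac{\partial H}{\partial\phi_j}.
\end{equation}
We denote by $P(r)$ the density of LFs per unit area at $|p|=r$.

The oscillator network is
\begin{equation}
d\phi_j=(\omega_j+f_j)\,dt+\sqrt{2D}\,dB_j, \label{net}
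\end{equation}
with independent Brownian motions $B_j$. The model of Refs.~\cite{Daido,KU} is $D=0$.
The $\omega_j$ are drawn independently from an even density $g$. We assume that
$\hat g(\tau)=\int g(\omega)\cos\omega\tau\,d\omega$ decays at least exponentially, as
it does for Gaussian and Lorentzian densities. The unit of time is fixed by $g$.

For $N\to\infty$ and independent uniform initial phases, the cavity method gives
\cite{PRE}
\begin{align}
d\phi&=[\omega+\im(\bar zp)]\,dt+\sqrt{2D}\,dB,\qquad z=e^{i\phi},\label{mf1}\\
p(t)&=\xi(t)+J^2\int_0^tR(t,s)z(s)\,ds,\label{mf2}\\
C(t,s)&=\E\cos[\phi(t)-\phi(s)],\qquad
R(t,s)=\tfrac12\E\{\chi(t,s)\cos[\phi(t)-\phi(s)]\}.\label{mf3}
\end{align}
Here $\xi=\xi_1+i\xi_2$ is a circular complex Gaussian process with
$\E\,\xi(t)\bar\xi(s)=J^2C(t,s)$. The variables $\xi,\omega,B$ and the uniform phase
$\phi(0)$ are independent. The function $\chi(t,s)$ is the derivative of $\phi(t)$ with
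respect to a kick of the phase at time $s$, so that $\chi(s,s)=1$ and
\begin{equation}
\partial_t\chi(t,s)=-\re(\bar zp)\chi(t,s)
+J^2\int_s^tR(t,s')\cos[\phi(t)-\phi(s')]\chi(s',s)\,ds'. \label{chi}
\end{equation}
Our $C$ is twice that of Ref.~\cite{PRE}. That reference treats Gaussian $g$ and
$D=0$, but the single-site terms do not enter the cavity argument.
In sect.~III A, we take eqs.~(\ref{mf1})--(\ref{mf3}) as the description of the
infinite network and consider any solution with continuous $C$ and $R$.
Section III B does not use these equations.

\section{Results}
\subsection{Local field}
\subsubsection{XY model}
For $T>T_c=J/2$ and $N\to\infty$, the energy per spin is $-J^2/4T$ and
\begin{equation}
P(r)=\frac{e^{-r^2/J^2}}{\pi J^2}\,e^{-J^2/4T^2}I_0(r/T), \label{XY}
\end{equation}
where $I_0$ is the modified Bessel function. This is the XY version of a known Ising
formula \cite{Thomsen}, and Appendix A contains a proof. It gives
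\begin{equation}
\frac{d\log P}{d(r^2)}\Big|_{r=0}=-\frac1{J^2}+\frac1{4T^2}, \label{curvXY}
\end{equation}
so that the top of $P$ becomes flat exactly as $T$ reaches $T_c$.

\subsubsection{Phase oscillator network}
Let $D_0\ge0$ and $c(\tau)=\hat g(\tau)e^{-D_0|\tau|}$. For real $M(s)$ and complex
$Z(s)$ on $s\le0$, consider the linear equations
\begin{equation}
\dot M=rc(s)\re Z,\quad \dot Z=(i\omega-D_0)Z+rc(s)M,\qquad
(M,Z)|_{s=-\infty}=(1,0). \label{lin}
\end{equation}
We define the kernel by $K(r)=\int g(\omega)M(0)\,d\omega$. Iteration of
eq.~(\ref{lin}) gives $K(r)=1+\sum_{n\ge1}k_nr^{2n}$, where
\begin{equation}
k_n=\int_{0<\tau_1<\dots<\tau_{2n}}\!\!d^{2n}\tau\,\prod_{l=1}^{2n}c(\tau_l)
\int d\omega\,g(\omega)\prod_{j=1}^ne^{-D_0(\tau_{2j}-\tau_{2j-1})}
\cos\omega(\tau_{2j}-\tau_{2j-1}). \label{kn}
\end{equation}
The series is dominated by that of $\cosh(r\int_0^\infty|c|)$.

\medskip\noindent{\bf Theorem 1.} {\it Take a sequence of parameters with $J\to0$,
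$t\to\infty$ and $D\to D_0$.

(i) Suppose that
\begin{equation}
\int_0^te^{\sqrt J\tau}\max_{0\le s\le t-\tau}
\bigl\{|C(s+\tau,s)-c(\tau)|+|2R(s+\tau,s)-c(\tau)|\bigr\}\,d\tau\to0. \label{H}
\end{equation}
Then, on any fixed disc $|p|\le L$, the distribution of $p(t)$ is the sum of a part
with the density
\begin{equation}
P(r)=\frac{e^{-r^2/J^2}}{\pi J^2}\,K_J(r) \label{main}
\end{equation}
and a negligible remainder, and $K_J\to K$ uniformly together with all derivatives.
The remainder gives each disc of radius $J^2$ a mass which is $O(2^{-1/J})$ relative
to the mass given by $e^{-r^2/J^2}/\pi J^2$.

(ii) Condition (\ref{H}) holds if
\begin{equation}
t\le J^{-1/3}\qquad\mbox{or}\qquad D\ge J^{1/3}. \label{range}
\end{equation}}

The first alternative includes the noiseless network. The second puts no upper limit
on $t$ and allows $D_0=0$. Parts (i) and (ii) are proved in Appendices B and C.
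The mechanism is as follows. A field of size $r$ at time $t$ is preceded by the pulse
$rc(t-s)$. The oscillator follows this pulse nonlinearly, and its reaction shifts the
field by $O(J^2)$. Such a shift changes the Gaussian weight by a factor of order one,
and the average of this factor is $K(r)$.

For the noiseless network at arbitrarily long times, condition (\ref{H}) holds at every
order of perturbation theory. This follows from the next bound, proved in Appendix D.

\medskip\noindent{\bf Proposition.} {\it Let $D=0$ and $g={\cal N}(0,1)$. The
coefficients of $J^{2n}$ in the formal expansions of $C(s+\tau,s)$ and $R(s+\tau,s)$
are bounded, uniformly in $s$, by a polynomial in $\tau$ times $e^{-\tau^2/(2n+2)}$.
They converge as $s\to\infty$.}

\medskip
This exponent was conjectured in Ref.~\cite{PRE} from the cases $n\le2$.

\subsubsection{Comparison of results for both models}
By eqs.~(\ref{XY}) and (\ref{main}), we have to compare $K(r)$ with $I_0(r/T)$.
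When $c(\tau)=e^{-\gamma|\tau|}$, substitution of a power series in $re^{\gamma s}$
into eq.~(\ref{lin}) gives
\begin{equation}
k_n=\int d\omega\,g(\omega)\prod_{j=1}^n\frac1{2j\gamma}
\re\frac1{(2j-1)\gamma+D_0-i\omega}. \label{exp}
\end{equation}
As a check, put $\omega=0$ and $D_0=\gamma=T$, which makes eq.~(\ref{net}) the Langevin
dynamics of the XY model. Then $k_n=(2T)^{-2n}(n!)^{-2}$, that is, $K(r)=I_0(r/T)$.
Distributed frequencies give a different answer.

\medskip\noindent{\bf Theorem 2.} {\it Let $D_0=0$.

(a) For $r\to0$, $K(r)=1+r^2/4T_*^2+O(r^4)$, where
\begin{equation}
\frac1{T_*^2}=\frac{8\pi^2}{3}\int g(\omega)^3\,d\omega. \label{Tstar}
\end{equation}

(b) If $\hat g\ge0$, then $r^{-1}\log K(r)\to\pi g(0)$ for $r\to\infty$.

(c) For Gaussian $g$ and for Lorentzian $g$, there is no $T$ such that
$K(r)\equiv I_0(r/T)$.}

\medskip\noindent{\it Proof.} (a) By eq.~(\ref{kn}),
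$k_1=\int_0^\infty\!\int_0^\infty\hat g(x)\hat g(y)\hat g(x+y)\,dx\,dy$. The integrand
is invariant under permutations and the overall sign change of $(x,y,-x-y)$. These
maps preserve area and permute the six sectors defined by the signs of the three
numbers. Hence $k_1$ is one sixth of the integral over the plane, which equals
$4\pi^2\int g^3$.

(b) The upper bound follows from $K(r)\le\cosh(r\int_0^\infty c)$ and
$\int_0^\infty c=\pi g(0)$. For the lower bound, let $M_S$ be the solution of
eq.~(\ref{lin}) started from $(1,0)$ at $s=-S$. By eq.~(\ref{rep}) of Appendix B,
$M_S(0)$ is the average of a positive weight $m=\exp(r\int c\cos\phi\,ds)$ over a
uniform initial phase. Start instead at an earlier time $-S'$. The Jacobian of the
phase flow from $-S'$ to $-S$ is $1/m(-S)$. Therefore both the weight at $-S$ and
$2\pi$ times the phase density at $-S$ are at least $\exp(-r\int_S^\infty c)$.
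Letting $S'\to\infty$, we obtain
\[
M(0)\ge\exp\Bigl(-2r\int_S^\infty c\Bigr)M_S(0)>0 .
\]
For $|\omega|\le\epsilon/S$ with $0<\epsilon<1$, all cosines in the series for $M_S(0)$
are at least $\cos\epsilon$. Thus $M_S(0)\ge\cosh(r\sqrt{\cos\epsilon}\int_0^Sc)$.
These frequencies have positive probability because $g$ is continuous and $g(0)>0$.
We now let $r\to\infty$, and then $S\to\infty$ and $\epsilon\to0$.

(c) Since $I_0(x)=1+x^2/4+x^4/64+\cdots$ and $\log I_0(x)\sim x$, an identity would
require $T=T_*=1/\pi g(0)$. For the Gaussian, $\int g^3=1/(2\sqrt3\pi\sigma^2)$, so that
\begin{equation}
T_*=\Bigl(\frac{3\sqrt3}{4\pi}\Bigr)^{1/2}\sigma\simeq0.643\sigma,\qquad
\frac1{\pi g(0)}\simeq0.798\sigma. \label{two}
\end{equation}
For the Lorentzian of half-width $\gamma$, both temperatures equal $\gamma$. However,
with $\gamma=1$, the average of $(a^2+\omega^2)^{-1}$ is $1/[a(a+1)]$, and
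eq.~(\ref{exp}) gives
$k_2=\frac38\cdot\frac18(\frac12-\frac1{12})=\frac5{256}\ne\frac1{64}$.
\hfill$\square$

\medskip
Thus eq.~(\ref{KU}) is exact for the exponential growth of the kernel. A very large
field holds the oscillator in its own direction, so that the reaction attains the
upper bound used in Ref.~\cite{PRE}. This explains why Refs.~\cite{KU} and \cite{PRE}
arrive at the same threshold. Typical fields, however, have $r\sim J$, and at weak
coupling they probe $K$ near the origin. Theorems 1 and 2 give
\begin{equation}
\frac{d\log P}{d(r^2)}\Big|_{r=0}=-\frac1{J^2}+\frac1{4T_*^2}+o(1). \label{curv}
\end{equation}
For Gaussian $g$, the second term is larger than eq.~(\ref{KU}) predicts by the factor
$8/(3\sqrt3)\simeq1.54$.

In the paramagnetic XY model, the corresponding two terms are exact by
eq.~(\ref{curvXY}). If we keep only these terms for the network also, we obtain the
estimate
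\begin{equation}
J_v\approx2T_*=\bigl(3\sqrt3/\pi\bigr)^{1/2}\sigma\simeq1.286\,\sigma. \label{Jv}
\end{equation}
It has no adjustable parameter and agrees with the published numerical value
$1.3\sigma$ \cite{Daido,PG,PRE}. Unlike eq.~(\ref{curv}), it is an extrapolation and
not a theorem.

\subsection{Transverse local field at strong coupling}
Next, we consider the noiseless network with finite $N$ and Gaussian $g$. No
restriction is put on the coupling, the time or the initial phases.

\subsubsection{Phase oscillator network}
From eq.~(\ref{net}) with $D=0$,
$\dot H=-\sum_jf_j(\omega_j+f_j)\le\frac12\sum_j(\omega_j^2-f_j^2)$. Let
$\|{\bf J}\|$ be the operator norm of the matrix $(J_{jk})$. Since
$|H|\le N\|{\bf J}\|/2$, every trajectory satisfies
\begin{equation}
\frac1{Nt}\int_0^t\sum_jf_j^2\,ds\le\frac1N\sum_j\omega_j^2+\frac{2\|{\bf J}\|}{t}.
\label{torque}
\end{equation}
As $\|{\bf J}\|\to2J$, the right-hand side tends to $\sigma^2$ for $N,t\to\infty$ in
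any order.

\subsubsection{XY model}
Integration by parts gives $\langle f_j^2\rangle=T\langle\partial_j^2H\rangle$, and
$\sum_j\partial_j^2H=-2H$. Hence $N^{-1}\sum_j\langle f_j^2\rangle=-2T\langle H\rangle/N$.
The energy per spin tends to $-J^2/4T$ above $T_c$ and is nondecreasing in $T$. It is
therefore asymptotically at most $-J/2$ for $T\le T_c$, and
\begin{equation}
\liminf_{N\to\infty}\frac1N\sum_j\E\langle f_j^2\rangle\ge\min(JT,\,J^2/2).
\label{torqueXY}
\end{equation}

\subsubsection{Comparison of results for both models}
\noindent{\bf Theorem 3.} {\it Let $0<\sigma<J/\sqrt2$ and $T>\sigma^2/J$. For any
choice of initial phases, the time-averaged distribution of $f_j$ over the oscillators
and the Gibbs distribution of $f_j$ at temperature $T$ have no common limit as
$N,t\to\infty$. In particular, this holds at the temperature (\ref{KU}) for all
$0<\sigma<J/\sqrt2$.}

\medskip\noindent{\it Proof.} By eq.~(\ref{torque}) and Fatou's lemma, any limit for
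the network has second moment at most $\sigma^2$. In the XY model, the fourth moments
are bounded (Appendix A), so that eq.~(\ref{torqueXY}) passes to the limit
distribution. Its right-hand side exceeds $\sigma^2$. Finally,
$\sqrt{2/\pi}\,\sigma>\sigma^2/J$ because $1/\sqrt2<\sqrt{2/\pi}$. \hfill$\square$

\medskip
The spin glass phase proposed in Ref.~\cite{KU} is
$\sigma<\sqrt{\pi/8}\,J\simeq0.627J$. It lies inside this range together with its
critical point. Moreover, a temperature which matches the transverse fields must be
$O(\sigma^2)$ as $\sigma\to0$, so that no linear relation between $T$ and $\sigma$ can
do so. The conclusion also applies to states prepared by annealing.

\section{Summary and discussion}
We examined the correspondence between the oscillator network and the XY model with
the SK interaction. At weak coupling, the Bessel kernel of the XY model is replaced by
the kernel (\ref{kn}). Its growth at large fields is given by $g(0)$, as in the
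proposed relation, but its curvature at the origin is given by $\int g^3$. For Gaussian
and Lorentzian frequencies, no temperature reproduces the whole kernel. At strong
coupling, the proposed relation fails for the transverse LFs along every trajectory.

The kernel also covers partially symmetric couplings. If $J_{jk}$ and $J_{kj}$ have
correlation $\eta$, the reaction term in eq.~(\ref{mf2}) is multiplied by $\eta$
\cite{PE}. The proofs are unchanged, with $m^\eta$ in place of $m$ in the limit of
Appendix B. For $D_0=0$, eq.~(\ref{lin}) preserves $M^2-|Z|^2$. Hence
$m(0)=M(0)+\sqrt{M(0)^2-1}\cos\alpha$ with uniform $\alpha$, and the kernel is the
frequency average of the Legendre function of degree $\eta$ at $M(0)$. It equals one
for $\eta=0$ and $\eta=-1$, in agreement with the Gaussian distributions reported in
Ref.~\cite{PE}. The coefficient $k_1$ is multiplied by $\eta(1+\eta)/2$. For
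$\eta=1/2$, the analogue of eq.~(\ref{Jv}) is $2.1\sigma$, while simulations give about
$3\sigma$ \cite{PE}. Higher orders can thus matter, and the close agreement at $\eta=1$
should not be read as an error bound.

Several problems remain. For $D=0$ and $t>J^{-1/3}$, we have verified condition
(\ref{H}) only order by order in $J$, so that Theorem 1 is conditional there. The exact
value of $J_v$ is not determined. Theorem 3 concerns the transverse component of the
LF, and does not exclude an approximate agreement of the moduli such as that seen in
Ref.~\cite{KU}. The spin glass order parameter has not been treated.

\appendix
\section{Paramagnetic XY model}
We use the standard second moment and cavity arguments \cite{Talagrand}. Let
$a=\beta^2J^2/4<1$, $\mu=N^{-1}\sum_je^{2i\phi_j}$ and
$q_\pm=N^{-1}\sum_je^{i(\phi_j\pm\phi_j')}$. Then
\[
\beta^2\,\E H(\phi)H(\phi')=Na(|q_+|^2+|q_-|^2)+O(1).
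\]
For independent uniform phases, the Hubbard-Stratonovich transformation and
$I_0(x)\le e^{x^2/4}$ show that the average of $e^{Nb|\mu|^2}$ is at most $(1-b)^{-1}$
for $0\le b<1$. The same holds for $q_+$ and $q_-$, which are independent.

Let ${\cal Z}$ be the partition function with normalized phase integrals. It follows
that $\E{\cal Z}=O(e^{Na/2})$, and that the region $|\mu|>\epsilon$ contributes
$O(e^{Na/2-N\epsilon^2/4})$ to this mean. The complementary part of ${\cal Z}$ has mean
at least a constant times $e^{Na/2}$ and second moment $O(e^{Na(1+\epsilon^2)})$. As
$\epsilon$ is arbitrary, the Paley-Zygmund inequality and the Gaussian concentration of
$\log{\cal Z}$ give $N^{-1}\log{\cal Z}\to a/2$. Consequently $\mu\to0$ in the Gibbs
measure, and convexity in $\beta$ gives $\E\langle H\rangle/N\to-\beta J^2/4$. Gaussian
integration by parts gives
\[
\E\langle H\rangle/N=-\tfrac14\beta J^2\,
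\E\langle1+|\mu|^2-|q_+|^2-|q_-|^2\rangle+O(1/N),
\]
so that $q_\pm\to0$ also.

Let $\langle\cdots\rangle'$ be the Gibbs average without the first spin. Integrating
over $\phi_1$, we have
\begin{equation}
\langle F(p_1)\rangle=
\frac{\langle F(p_1)I_0(\beta|p_1|)\rangle'}{\langle I_0(\beta|p_1|)\rangle'}.
\label{cav}
\end{equation}
The couplings $J_{1k}$ are independent of $\langle\cdots\rangle'$. Since $\mu$ and
$q_\pm$ vanish, the fields $p_1$ of two replicas become independent circular Gaussians
of variance $J^2$. For bounded continuous $F$, the numerator and the denominator
therefore converge in mean square to their Gaussian averages. The denominator is at
least one and tends to $e^{\beta^2J^2/4}$, which proves eq.~(\ref{XY}). At any $T>0$,
eq.~(\ref{cav}) also gives
$\E\langle|p_1|^4\rangle\le\E\langle|p_1|^4I_0(\beta|p_1|)\rangle'=O(1)$.

\section{Proof of Theorem 1 (i)}
Put $\bar C(\tau)=\max_{0\le s\le t-\tau}|C(s+\tau,s)|$ for $\tau\le t$ and
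$\bar C(\tau)=0$ for $\tau>t$. Define $\bar R$ in the same way. If $\int\bar C\le A$,
the covariance operator of each real component of $\xi$ on $L^2[0,t]$ has norm at most
$J^2A$. For $U\subset[0,t]$, the functional $\int_U|\xi|$ has Lipschitz constant
$|U|^{1/2}$ and mean at most $J|U|$. Gaussian concentration \cite{Ledoux} thus gives,
for $a>0$,
\begin{equation}
\E\exp\Bigl(a\int_U|\xi|\Bigr)\le\exp\bigl[|U|(aJ+a^2J^2A/2)\bigr]. \label{conc}
\end{equation}
In this appendix, $A$ is a constant which bounds both $\int\bar Ce^{\sqrt J\tau}d\tau$
and $\int\bar Re^{\sqrt J\tau}d\tau$. It exists by condition (\ref{H}). We take $J$
small and identify fields with vectors in $\mathbb R^2$.

{\it Conditioning on the field.}
Write $\xi(s)=uC(t,s)+\tilde\xi(s)$ with $u=\xi(t)$. Then $u$ has the density
$G(u)=e^{-|u|^2/J^2}/\pi J^2$ and is independent of $\tilde\xi$. The covariance of
$\tilde\xi$ is smaller than that of $\xi$, so that it also obeys eq.~(\ref{conc}).
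For fixed $\tilde\xi,\omega,B,\phi(0)$,
\[
p(t)=u+J^2Y(u),\qquad Y(u)=\int_0^tR(t,s)(\cos\phi(s),\sin\phi(s))\,ds,\qquad|Y|\le A.
\]
Define
\[
\Lambda(s)=\exp\Bigl[\tfrac12\sqrt J(t-s)+2\int_s^t|\tilde\xi|\Bigr],\qquad
{\cal G}=\Bigl\{\int_0^t|C(t,s)|\Lambda(s)\,ds\le2A\Bigr\}.
\]
By eq.~(\ref{conc}) with $a=2/J$, the $L^{1/J}$ norm of $\Lambda(s)$ is at most
$e^{\sqrt J(t-s)}$. The inequalities of Minkowski and Markov give
${\rm Prob}({\cal G}^c)\le2^{-1/J}$.

The contribution of ${\cal G}^c$ is the remainder in the theorem. Indeed, $u$ is
independent of ${\cal G}$ and $|p(t)-u|\le AJ^2$. Also, $G$ varies by a bounded factor
over distances $O(J^2)$ in a bounded region.

{\it Dependence on $u$.}
The force in eq.~(\ref{mf1}) is
\[
\xi_2\cos\phi-\xi_1\sin\phi+J^2\int_0^sR(s,s')\sin[\phi(s')-\phi(s)]\,ds'.
\]
Let $u$ be real with $|u|\le L+1$. Add to $(\xi_1,\xi_2)$ a possibly complex
perturbation $(h_1,h_2)$ with $|h_1(s)|+|h_2(s)|\le\delta(s)$. Let $\theta$ be the
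resulting change of $\phi$, and $\Theta(s)=\max_{s'\le s}|\theta(s')|$. As long as
$\Theta\le1/2$, and without restriction for real $h$, we have
$|\dot\theta|\le(2|\xi|+4J^2A)\Theta+2\delta$. Gronwall's inequality gives
\begin{equation}
\Theta(t)\le2e^{2(L+1)A}\int_0^t\delta(s)\Lambda(s)\,ds. \label{gron}
\end{equation}
A change of $u$ corresponds to $\delta(s)\propto|C(t,s)|$. Hence, on ${\cal G}$, $Y$
extends to a bounded analytic function on a neighborhood in $\mathbb C^2$ of the real
disc $|u|\le L+1$. The neighborhood and the bound do not depend on $J$, $t$ or the
sample.

{\it Change of variables.}
By Cauchy's estimate, $u\mapsto p-J^2Y(u)$ is a contraction near $p$, for $p$ in a
fixed complex neighborhood of the disc $|p|\le L$. Its fixed point $u(p)$ is analytic,
with $\det\partial_pu=1+O(J^2)$. For real $p$, this is the only real preimage, because
every preimage lies within $AJ^2$ of $p$. The contribution of ${\cal G}$ therefore has
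the density $\E[1_{\cal G}G(u(p))\det\partial_pu]=G(p)K_J$, where
\[
K_J=\E\bigl[1_{\cal G}\exp(2p\cdot Y-J^2Y\cdot Y)\det\partial_pu\bigr],
\qquad Y=Y(u(p)).
\]
This function is rotationally symmetric, and it is analytic and uniformly bounded on a
fixed complex neighborhood. By Vitali's theorem, it suffices to prove its convergence
for real $p=(r,0)$. There,
\begin{equation}
K_J=\E\exp\Bigl[2r\int_0^tR(t,s)\cos\phi(s)\,ds\Bigr]+O(J^2), \label{KJ}
\end{equation}
where $\phi$ is driven by $rC(t,s)+\tilde\xi(s)$.

{\it The limit.}
Fix $S$. Switch off the pulse $rC(t,s)$ for $s<t-S$, and discard the same times from
the integral in eq.~(\ref{KJ}). By eqs.~(\ref{gron}) and (\ref{H}), this changes $K_J$
by $O(\int_S^\infty|c|)+o(1)$. In the modified process, $\phi(t-S)$ is uniform and
independent of $\omega$ and $B$, by rotational symmetry. During the last $S$ units of
time, $\tilde\xi$ and the reaction term tend to zero, while $C$ and $2R$ tend to $c$ in
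$L^1$. After a shift of time, the modified expectation thus converges to $\E\,m(0)$,
where
\begin{equation}
m(s)=\exp\Bigl(r\int_{-S}^sc\cos\phi\,ds'\Bigr),\qquad
d\phi=[\omega-rc(s)\sin\phi]\,ds+\sqrt{2D_0}\,dB, \label{rep}
\end{equation}
and $\phi(-S)$ is uniform. It\^o's formula gives
\[
dm=rc\,\re(me^{i\phi})\,ds,\qquad
d(me^{i\phi})=[(i\omega-D_0)me^{i\phi}+rc\,m]\,ds+i\sqrt{2D_0}\,me^{i\phi}dB.
\]
This linearity is a form of the M\"obius structure of sinusoidal phase equations
\cite{MMS}. The averages of $m$ and $me^{i\phi}$ at fixed $\omega$ solve
eq.~(\ref{lin}), starting from $(1,0)$ at $s=-S$. Letting $S\to\infty$, we obtain
$K_J\to K$. \hfill$\square$

\section{Proof of Theorem 1 (ii)}
{\it Short time differences.}
Suppose that $J\int\bar R\le1$, so that $|p|\le|\xi|+J$. Let $\tau=t-s\le1/J$. The
increment $\phi(t)-\phi(s)$ differs from that of a free oscillator by at most
$\int_s^t|p|$, whose mean is at most $2J\tau$. By eq.~(\ref{chi}),
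$|\chi-1|\le\exp\int_s^t(|\xi|+2J)-1$. Jensen's inequality gives
$\E\exp\int_s^t|\xi|\le\E e^{\tau|\xi(0)|}=1+O(J\tau)$. Therefore
\begin{equation}
C(t,s)=\hat g(\tau)e^{-D\tau}+O(J\tau),\qquad
2R(t,s)=\hat g(\tau)e^{-D\tau}+O(J\tau). \label{short}
\end{equation}
For $t\le J^{-1/3}$, this implies $J\int\bar R=O(J^{2/3})$. By continuity in $t$, the
supposition then holds throughout. The error terms contribute $O(Jt^2)=O(J^{1/3})$ to
the integral in condition (\ref{H}). This proves the first case.

{\it Loss of memory.}
Now let $D\ge J^{1/3}$, and put $\|F\|=\int_0^\infty|F(\tau)|e^{D\tau/4}d\tau$. This
norm is submultiplicative under convolution. We show that
\begin{equation}
\|\bar C\|,\ \|\bar R\|\le40/D \label{boot}
\end{equation}
implies the same bounds with $11/D$, when $J$ is small. Both norms are continuous in
$t$ and vanish at $t=0$, so that eq.~(\ref{boot}) then holds for all $t$.

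Consider two solutions $\phi,\phi'$ of eqs.~(\ref{mf1}) and (\ref{mf2}) with the same
$\omega$, with given paths $\xi,\xi'$, and with given histories up to time $s$. We use
Eberle's mixture of reflection and synchronous coupling \cite{Eberle}. Put
$w=|z-z'|=2|\sin[(\phi-\phi')/2]|$. Choose Lipschitz functions $a(w),b(w)$ with
$a^2+b^2=1$, $a=0$ for $w\le\epsilon/2$, and $a=1$ for $w\ge\epsilon$. Drive $\phi$ by
$a\,dB_1+b\,dB_2$ and $\phi'$ by $-a\,dB_1+b\,dB_2$.

The noise contributes the drift $-Da^2w\le-Dw+D\epsilon$ to $w$. It contributes no
local time, since $a$ vanishes near $w=0$. The two forces differ by at most
$|p|w+|p-p'|$. Hence the Brownian average $W$ of $w$ satisfies
\[
\dot W\le-(D-J-|\xi|)W+D\epsilon+|\xi-\xi'|+J^2\int_0^t\bar R(t-v)W(v)\,dv.
\]
Let $V_\xi(t,v)=\exp[-\int_v^t(D-J-|\xi|)]$, and let
$\Gamma_\xi=V_\xi+J^2V_\xi\bar RV_\xi+\cdots$, where the products are Volterra products.
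We iterate the inequality and let $\epsilon\to0$. The Brownian averages of $z(t)$ and
$z'(t)$ then differ by at most
\begin{equation}
\Gamma_\xi(t,s)w(s)+\int_s^t\Gamma_\xi(t,v)
\Bigl[|\xi-\xi'|(v)+J^2\int_0^s\bar R(v-v')w(v')\,dv'\Bigr]dv. \label{mix}
\end{equation}
In each term of $\Gamma_\xi$, the factors $V_\xi$ belong to disjoint intervals. We apply
eq.~(\ref{conc}) with $a=2$ and $A=40/D$ to their union. The root mean square of
$\Gamma_\xi(t,v)$ is then at most $\Gamma(t-v)$, where
\[
\Gamma=V+J^2V*\bar R*V+\cdots,\qquad V(\tau)=e^{-D\tau/2},\qquad
\|\Gamma\|\le\frac{4/D}{1-160J^2/D^2}\le\frac5D.
\]

{\it Response and correlation.}
For a kick of size $\kappa$ at time $s$, we have
$2R(t,s)=\re\E[-i\bar z(s)\,\partial_\kappa z(t)]$. Equation (\ref{mix}) gives
$\bar R\le\Gamma/2$, and hence $\|\bar R\|\le3/D$.

Next, we split $C=\re\E[z(t)\bar z(s)]$ by conditioning on $\xi$ and $\omega$. For the
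conditional covariance, we apply eq.~(\ref{mix}) to two arbitrary histories, for which
$w\le2$. Its average is at most $2\Gamma+2J^2\Gamma*\bar R_>$ at $\tau=t-s$. Here
$\bar R_>(\tau)=\int_\tau^\infty\bar R$, and $\|\bar R_>\|\le4\|\bar R\|/D$.

The conditional mean $F_t=\E[z(t)|\xi,\omega]$ has zero average over $\xi$, by
rotational symmetry. By eq.~(\ref{mix}), its functional derivatives with respect to
$\xi_1(v)$ and $\xi_2(v)$ are bounded by $\Gamma_\xi(t,v)$. We use the Gaussian
covariance identity \cite{Ledoux}
\[
{\rm Cov}(F,F')=\int_0^1d\vartheta\,
\E\bigl(\nabla F(\xi),\,{\cal C}\,\nabla F'(\vartheta\xi+\sqrt{1-\vartheta^2}\,\xi'')\bigr),
\]
where ${\cal C}$ is the covariance operator and $\xi''$ is an independent copy of $\xi$.
It gives
\[
|\E F_t\bar F_s|\le J^2\int_0^t\!dv\int_0^s\!dv'\,
\Gamma(t-v)\bar C(|v-v'|)\Gamma(s-v').
\]
Since $t-s\le(t-v)+|v-v'|$ in this integral, we obtain
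\[
\|\bar C\|\le2\|\Gamma\|(1+4J^2\|\bar R\|/D)+2J^2\|\Gamma\|^2\|\bar C\|\le11/D.
\]
This establishes eq.~(\ref{boot}).

Finally, we split the integral in condition (\ref{H}) at $\tau=J^{-2/5}$. By
eq.~(\ref{short}), the first part is $O(J^{1/5})+o(1)$. By eq.~(\ref{boot}), the second
is $O(J^{-1/3}\exp(-J^{-1/15}/8))+o(1)$. \hfill$\square$

\section{Proof of the Proposition}
For a monomial $F=\prod_lz(t_l)^{\nu_l}$ with $t_l\le t$, put
$\nu(v)=\sum_{t_l>v}\nu_l$. Let $F_v$ be the value of $F$ when the force is switched off
after time $v$. Then
\[
F=F_0+i\int_0^t\nu(v)\,\im[\bar z(v)p(v)]\,F_v\,dv.
\]
The integrand is a combination of monomials at times up to $v$, multiplied by $\xi(v)$,
$\bar\xi(v)$ or $J^2R(v,v')$. We can therefore iterate, starting from
$F=z(t)\bar z(s)$, and then apply Wick's theorem.

Each resulting term is an integral over finitely many intervals $I_e=[v_e',v_e]$ of
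lengths $\tau_e$. Each interval carries a factor $J^2C(v_e,v_e')$ or $J^2R(v_e,v_e')$,
and the final exponent is $\nu=1_{[s,t]}+\sum_e\pm1_{I_e}$. Apart from factors bounded
at each order, the only other factor is
\[
\E\,e^{i\omega\int\nu}=\exp\Bigl[-\tfrac12\Bigl(\tau+\sum_e\pm\tau_e\Bigr)^2\Bigr].
\]
The terms of $R$ have the same form, since a kick at time $s$ only inserts the factor
$i\nu(s+0)$.

A term vanishes unless $\nu(v_e+0)\ne0$ for every $e$. Thus each $v_e$ lies in $[s,t]$
or in an interval with a later upper end. All intervals are then within the distance
$\tau+\sum_e\tau_e$ of $t$. For given lengths, the integration over their positions
produces at most a power of this distance, independently of $s$.

We now use induction on $n$, starting from $C=2R=e^{-\tau^2/2}$ at order zero. At order
$J^{2n}$, the kernel on $I_e$ is taken at an order $J^{2n_e}$ with $\sum_e(n_e+1)=n$.
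The remaining integral is bounded by a convolution of Gaussians with variances $1$ and
$n_e+1$, with polynomial factors. The variances add up to $n+1$, which gives the stated
bound. Convergence as $s\to\infty$ follows in the same induction by dominated
convergence. \hfill$\square$

\end{document}
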